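\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{Surgery on twins and the $A$-$B$ slice problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krushkal proved that a homotopically essential link cannot be $A$-$B$ slice by means of the model decompositions of Freedman and Lin. We give a short geometric proof which uses neither link groups nor the generalized Milnor group. Changing the ambient manifold by surgeries and double covers, we show that a link which is $A$-$B$ slice with model decompositions is slice in a $\Z/2$-homology $4$-ball. Hence all of its Milnor invariants vanish, including those with repeated indices.
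\end{abstract}

\maketitle

\section{Introduction}

Topological surgery in dimension four is available for a class of \emph{good} fundamental groups \cite{FQ}, and Freedman conjectured that it breaks down for non-abelian free groups \cite{F1}. A recent preprint \cite{O} states that these groups are not good. The basic test case, whether the Whitehead double of the Borromean rings is freely slice, is nevertheless reported to be open \cite{KS}.

A positive answer would make the Borromean rings \emph{$A$-$B$ slice} \cite{F2}. This is a weak form of sliceness, recalled in section \ref{sec:AB}, in which the two sides of a decomposition $D^4=A\cup B$ take the place of a slice disk. Freedman and Lin \cite{FL} singled out a family of \emph{model decompositions}, built from surfaces and Bing doubles, and found an obstruction for some of them. Krushkal \cite{K1} settled the whole family:

\begin{theorem}\label{thm:main}
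A homotopically essential link in $S^3$, such as the Borromean rings, is not $A$-$B$ slice with all decompositions $D^4=A_i\cup B_i$ chosen among the models.
\end{theorem}

His proof has two parts. A short induction finds an immersed \emph{Bing cell} on one side of each model. The hard part, which occupies most of the separate paper \cite{K2}, is the theorem that an essential link does not bound disjoint Bing cells. It requires a presentation of the nilpotent quotients of the fundamental group of their complement, a generalized Milnor group, and an invariant which survives the additional relations.

The purpose of this paper is to prove theorem \ref{thm:main} without that theory. We keep all pieces embedded and allow the ambient manifold to change. This also gives a stronger conclusion.

\begin{theorem}\label{thm:slice}
If $L$ is $A$-$B$ slice with model decompositions, then its components bound disjoint locally flat disks in a topological $\Z/2$-homology $4$-ball, and all Milnor invariants of $L$ vanish.
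\end{theorem}

A link is homotopically trivial if and only if its Milnor invariants with distinct indices vanish \cite{M1,M2}, so theorem \ref{thm:slice} implies theorem \ref{thm:main}. It also excludes some homotopically trivial links, for instance the Whitehead link.

The proof centers on a pair of $2$-handles attached to a Bing double. This is a \emph{twin} in the sense of Montesinos \cite{Mo}, and surgery on one of its two spheres turns it into $T^2\times D^2$. The surgery creates a class in the first homology of the ambient manifold. We use this class either to lower the genus of a surface, or to pass to a double cover in which the twin can be replaced by a $2$-handle. Eventually only disks remain.

The double cover step adapts the covering link calculus for Bing doubles of Cha, Livingston and Ruberman \cite{CLR} and Cha and Kim \cite{CK}. The induction which chooses a side of a model, lemma \ref{lem:side}, is Krushkal's \cite{K1}, except that we do not cut the surfaces. What is added here is the removal of the surface stages, in steps 2 and 4 of the proof of lemma \ref{lem:main}. We do not reprove the theorem of \cite{K2} on general immersed Bing cells.

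Following \cite{K1}, call a $4$-manifold with an attaching curve \emph{robust} if every link whose components bound disjoint copies of it in $D^4$ is homotopically trivial. The same argument recovers the following result of \cite{K1}, which is false for general decompositions \cite{K3}.

\begin{corollary}\label{cor:robust}
Every model decomposition has a robust side.
\end{corollary}

\section{$A$-$B$ slice links and homology spheres.}\label{sec:AB}

A \emph{decomposition} $D^4=A\cup B$ divides the $4$-ball into two smooth compact codimension zero submanifolds which meet along their common frontier. The sets $\partial^+A=A\cap S^3$ and $\partial^+B=B\cap S^3$ are required to be the two solid tori of the standard Heegaard splitting.

\begin{definition}[\cite{F2,FL}]\label{def:AB}
Let $L=(l_1,\dots,l_n)$ be a link in $S^3$, and let $l_i'$ be an untwisted parallel of $l_i$. Then $L$ is \emph{$A$-$B$ slice} if there are decompositions $D^4=A_i\cup B_i$ and homeomorphisms $\alpha_i,\beta_i\colon D^4\to D^4$ with two properties. The $2n$ sets $\alpha_i(A_i)$, $\beta_i(B_i)$ are pairwise disjoint, and $\alpha_i(\partial^+A_i)$, $\beta_i(\partial^+B_i)$ are tubular neighborhoods of $l_i$, $l_i'$ respectively.
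\end{definition}

From now on homology and linking numbers have $\Z/2$ coefficients unless others are shown. A \emph{homology sphere} is a closed topological $4$-manifold with the $\Z/2$-homology of $S^4$. It then has the rational homology of $S^4$ as well. Embeddings are topological. After pushing an embedded compact $4$-manifold slightly into its own interior, we may assume that its boundary is bicollared. All surgeries use explicit product neighborhoods, so no smoothing or transversality theorems are needed.

\begin{lemma}\label{lem:homology}
{\rm (1)} Let $Z'$ be obtained from a homology sphere $Z$ by surgery on disjoint framed $2$-spheres $S_1,\dots,S_k$. Then $Z'$ is connected, $\chi(Z')=2-2k$, and the meridians $x_i$ of the spheres form a basis of $H_1(Z')$. A circle $c$ in the complement of the spheres represents $\sum_i\lk(c,S_i)\,x_i$.

{\rm (2)} Let $Y$ be a closed connected $4$-manifold with $\chi(Y)=2-2k$. If $k$ disjoint framed circles generate $H_1(Y)$, then surgery on them gives a homology sphere.
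\end{lemma}

\begin{proof}
Surgery on a sphere lowers $\chi$ by $2$, and surgery on a circle raises it by $2$. Gluing in $D^3\times S^1$ along its boundary does not change $H_0$ or $H_1$, so (1) is Alexander duality in $Z$. In (2) the result has $H_1=0$, hence $H_3=0$ by Poincar\'e duality, and hence $H_2=0$ since $\chi=2$.
\end{proof}

The \emph{trace} of $L$ is $D^4$ with zero-framed $2$-handles attached along $L$. The only obstruction we use is the following classical consequence of Stallings' theorem.

\begin{proposition}\label{prop:milnor}
If the trace of $L$ embeds in a homology sphere, then all Milnor invariants of $L$ vanish.
\end{proposition}

\begin{proof}
Let $W$ be the closure of the complement, and put $\pi=\pi_1W$. Its boundary is the zero surgery on $L$. By Alexander duality, $H_2(W;\Q)=0$ and the meridians of $L$ form a basis of $H_1(W;\Q)$. So the map $F\to\pi$ from the free group on the meridians is an isomorphism on $H_1(-;\Q)$ and onto on $H_2(-;\Q)$. By the rational form of Stallings' theorem \cite{S}, such a map induces injections $F/F_q\to\pi/\pi_q$ on all lower central quotients.

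Modulo the $q$th lower central subgroup of $\pi_1(S^3\smallsetminus L)$, the longitudes are words $w_i\in F$. The Milnor invariants of length at most $q$ are residues of the coefficients of degrees $1,\dots,q-1$ in their Magnus expansions \cite{M2}. The longitudes are trivial in $\pi$, so $w_i\in F_q$, and these coefficients are zero.
\end{proof}

\section{Towers and twins.}\label{sec:towers}

We now describe the submanifolds that will be found inside the models. Each has an attaching region $\partial^+=S^1\times D^2$. To \emph{attach} it along a framed curve is to identify $\partial^+$ with a tubular neighborhood of the curve, matching the framings. Up to isotopy such an identification is a product of homeomorphisms of $S^1$ and $D^2$, and we take it to be one.

\begin{definition}\label{def:tower}
A \emph{tower} is a $4$-manifold assembled from finitely many \emph{blocks} by the following inductive rules.
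\begin{enumerate}
\item A \emph{$2$-handle} $D^2\times D^2$ is a tower with one block, and $\partial^+=S^1\times D^2$.
\item Let $\Sigma$ be a compact connected orientable surface of genus $g\ge1$ with one boundary circle, and let $a_1,b_1,\dots,a_g,b_g$ be a standard symplectic basis of curves. Attach a tower to the \emph{surface block} $\Sigma\times D^2$ along each $a_j\times\pt\subset\Sigma\times\partial D^2$, using the product framing. The result is a tower with $\partial^+=\partial\Sigma\times D^2$.
\item Attach two towers to the \emph{Bing block} $S^1\times D^2\times I$ along the zero-framed Bing double of the core of $S^1\times D^2\times 1$. The result is a tower with $\partial^+=S^1\times D^2\times0$.
\end{enumerate}
A \emph{twin} is a Bing block with two $2$-handles attached. A \emph{system} on a link $L$ is $D^4$ with a tower attached along each zero-framed component of $L$.
\end{definition}

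The trace of $L$ is the system in which every tower is a $2$-handle. The next fact is standard Kirby calculus.

\begin{proposition}\label{prop:twin}
A twin $T$ contains in its interior a framed $2$-sphere $S_T$, surgery on which turns $T$ into $S^1\times V$ for a solid torus $V$. The region $\partial^+T$ becomes $S^1\times E$ with its product framing, where $E\subset\partial V$ is a disk. The meridian of $S_T$ is homotopic to the core $x$ of $\pt\times V$.
\end{proposition}

\begin{proof}
Draw the Bing block $S^1\times D^3$ as a dotted unknot $d$. Then $\partial^+T$ is a neighborhood of a zero-framed meridian of $d$, and $d$ forms the Borromean rings with the two Bing curves. Either Bing curve bounds a disk missing $d$. Push one such disk into the interior and cap it with the core of its $2$-handle to get $S_T$. A meridian of this Bing curve is a meridian of $S_T$, and surgery on $S_T$ replaces the zero on the curve by a dot \cite[\S5.4]{GS}.

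The Borromean rings with two dots and one zero are the usual diagram of $T^2\times D^2$ \cite[\S\S4.6, 6.1]{GS}. In it the zero-framed meridians of the dotted circles are the two circle factors of $T^2\times\pt$, with their product framings. Write $T^2\times D^2=S^1\times V$, taking the meridian of $d$ as the first factor.
\end{proof}

\subsection{Compressing a surface block}\label{sec:compress}
Let $N$ be a system. The curves $a_j,b_j$ on the cores $\Sigma\times0$ of all its surface blocks are the \emph{basis curves} of $N$. If $c$ is $a_j$ or $b_j$, let $M(c)$ denote the tower attached along $a_j$. Let $N/c$ be the system obtained by discarding $M(c)$ and compressing $\Sigma$ along $c$, that is, replacing an annulus around $c$ by two disks. The other basis pairs keep their towers, and if $g=1$ the block becomes a $2$-handle. Thus $N/c$ is a system on the same link with fewer blocks.

The part of $\Sigma\times D^2$ over the annulus is $S^1\times Q$, where $Q=I\times D^2$ is a solid tube with end disks $E_-$ and $E_+$. Surgery on $c$ in an ambient manifold replaces $S^1\times Q$ by $D^2\times\partial Q$, which contains the two thickened disks $D^2\times E_\pm$. Therefore:
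\begin{itemize}
\item[$(*)$] If $N$ with $M(c)$ discarded is embedded in a $4$-manifold, then $N/c$ embeds in the result of surgery on $c$.
\end{itemize}

\section{From model decompositions to slice disks.}\label{sec:models}

We recall the inductive construction of the models \cite{FL}, as presented in \cite[\S4]{K1}. At every stage the names of the two sides may be exchanged. The model of height $0$ consists of an unknotted $2$-handle and a collar on the complementary solid torus.

For the inductive step, take a standard surface $\Sigma\subset D^4$ of genus $g\ge 1$ bounded by the core of one Heegaard solid torus. The complement of $\Sigma\times D^2$ is a collar $C=S^1\times D^2\times I$ on the other solid torus, together with zero-framed $2$-handles $h_j',h_j''$ attached to the Bing doubles of $g$ parallel copies of its core. The cocores of these handles are the standard caps of $\Sigma$, which meet $\Sigma\times D^2$ along a symplectic basis $a_j,b_j$ with the product framing. Each handle is a $4$-ball whose boundary is split into two solid tori, one on $\Sigma\times D^2$ and one on $C$. Choose models $h_j'=A_j'\cup B_j'$ and $h_j''=A_j''\cup B_j''$ of smaller height, with the $A$-parts attached to $\Sigma\times D^2$. The new model is
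\[
A=(\Sigma\times D^2)\cup\bigcup_j\,(A_j'\cup A_j''),\qquad
B=C\cup\bigcup_j\,(B_j'\cup B_j'').
\]

\begin{lemma}\label{lem:side}
One side of every model decomposition contains a tower whose attaching region is the zero-framed Heegaard solid torus of that side.
\end{lemma}

\begin{proof}
At height $0$ take the $2$-handle. In general, if $B_j'$ and $B_j''$ both contain such towers for some $j$, then these two towers and $C$ form a tower in $B$. Otherwise, by induction, for every $j$ one of $A_j',A_j''$ contains such a tower. After exchanging the names $a_j,b_j$ where necessary, these $g$ towers and $\Sigma\times D^2$ form a tower in $A$.
\end{proof}

The main step is the following.

\begin{lemma}\label{lem:main}
Let $L$ be a link with unknotted components. If some system on $L$ embeds in a homology sphere, then the trace of $L$ embeds in a homology sphere.
\end{lemma}

\begin{proof}[Proof of theorems \ref{thm:main} and \ref{thm:slice}, assuming lemma \ref{lem:main}]
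Suppose $L$ is $A$-$B$ slice with model decompositions. For each $i$ choose a tower in $A_i$ or $B_i$ by lemma \ref{lem:side}, and apply $\alpha_i$ or $\beta_i$ to it. This gives disjoint towers in $D^4$, attached along a link isotopic to $L$. Each attaching region is the image of a Heegaard solid torus under a homeomorphism of $S^3$, so it is unknotted and zero-framed. Gluing a second $4$-ball to $D^4$, we obtain a system on $L$ embedded in $S^4$.

By lemma \ref{lem:main} the trace of $L$ embeds in a homology sphere. The cores of its $2$-handles are slice disks in the complement of its $0$-handle, which is a $\Z/2$-homology ball. By proposition \ref{prop:milnor} all Milnor invariants of $L$ vanish. In particular $L$ is homotopically trivial.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:main}]
Among the systems on $L$ which embed in homology spheres, choose $N\subset Z$ with the fewest blocks. We show that $N$ is the trace.

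\medskip\noindent
\emph{Step 1. No $2$-handle is attached to a surface block.}
Suppose one is attached along $a_j$. In the notation of section \ref{sec:compress}, with $c=a_j$, the handle is $D^2\times E$, glued along $S^1\times E$ for a disk $E$ in the side of $Q$. Join $E_-$ and $E_+$ to two disjoint subdisks of $E$ by disjoint solid tubes in $Q$. The two sets $(S^1\times\text{tube})\cup(D^2\times\text{subdisk})$ are thickened disks which compress the block. So $N$ contains $N/a_j$, contrary to minimality.

A tower which is not a $2$-handle contains a surface block or Bing block to which only $2$-handles are attached. Hence \emph{every tower in $N$ other than a $2$-handle contains a twin}. In particular, every $M(c)$ does.

\medskip\noindent
\emph{Step 2. No twin is attached to a surface block.}
Suppose a twin $T$ is attached along $a_j$, and let $N^\circ$ be $N$ with $T$ discarded. Let $Z'$ be the result of surgery on $S_T$. By proposition \ref{prop:twin}, the surgery turns $(S^1\times Q)\cup T$ into $S^1\times(Q\cup_EV)$, and $H_1(Z')=\Z/2$ is generated by the core $x$ of $V$.

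In the solid torus $Q\cup_EV$ choose a second solid tube $Q'$ with the same ends $E_\pm$ as $Q$, running once around $V$. Replacing $S^1\times Q$ by $S^1\times Q'$ gives a second embedding of $N^\circ$ in $Z'$. The curve $b_j$ crosses the annulus around $a_j$ once, so its classes under the two embeddings differ by $x$. Under one of them, therefore, $b_j$ generates $H_1(Z')$. By lemma \ref{lem:homology} and $(*)$, surgery on this copy of $b_j$ gives a homology sphere containing $N/b_j$, contrary to minimality.

\medskip\noindent
\emph{Step 3. For every twin $T$, some basis curve $c$ has $\lk(c,S_T)=1$.}
Suppose this fails for $T$, and define $N^\circ$ and $Z'$ as in step 2. The ball and the blocks of $N^\circ$ are glued along connected sets in the pattern of a tree, so their first homology groups generate $H_1(N^\circ)$. The core of a Bing block is homotopic to the curve along which the block is attached, and that curve is either null-homotopic or homotopic to a basis curve. Thus the basis curves generate $H_1(N^\circ)$, and the map $H_1(N^\circ)\to H_1(Z')=\Z/2$ is zero.

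Let $p\colon Y\to Z'$ be the connected double cover. The preimage of $N^\circ$ consists of two copies $N_0,N_1$. The preimage of $S^1\times V$ is $S^1\times\widetilde V$, where the solid torus $\widetilde V$ double covers $V$. It meets $N_0$ and $N_1$ in $S^1\times E_0$ and $S^1\times E_1$, where $E_0,E_1$ are the lifts of $E$. In the exact transfer sequence
\[
H_1(Z')\xrightarrow{\ \mathrm{tr}\ }H_1(Y)\xrightarrow{\ p_*\ }H_1(Z')
\]
we have $p_*=0$ by the definition of the cover. So $H_1(Y)$ is generated by $\mathrm{tr}(x)$, which is the core $\tilde x$ of $\widetilde V$. Since $\chi(Y)=0$, surgery on $\tilde x$ gives a homology sphere.

By step 2, $T$ is attached to the ball or to a Bing block. In both cases its attaching curve, taken by itself, is a zero-framed unknot in a $3$-ball in the boundary of that piece. The copy of that piece in $N_1$ therefore contains a thickened disk $D^2\times E_1$ which meets $S^1\times\widetilde V$ exactly in $S^1\times E_1$. Choose a solid tube $R\subset\widetilde V$ from $E_0$ to $E_1$ which misses $\tilde x$. Then
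\[
(S^1\times R)\cup(D^2\times E_1)
\]
is a $2$-handle attached to $N_0$ in place of $T$, with the same framing. The resulting system has fewer blocks than $N$. It misses $\tilde x$, so it survives the surgery, contrary to minimality.

\medskip\noindent
\emph{Step 4. There are no twins.}
Suppose there are. Draw an arrow $T\to T'$ between twins whenever some basis curve $c$ satisfies
\[
\lk(c,S_T)=1\qquad\text{and}\qquad T'\subset M(c).
\]
By steps 1 and 3, an arrow leaves every twin. Choose a shortest directed cycle $T_1\to\dots\to T_k\to T_1$, where $k=1$ is allowed and indices are read modulo $k$. Put $S_i=S_{T_i}$, and let $c_i$ be a basis curve giving the arrow $T_i\to T_{i+1}$.

For $m\ne i$ there is no arrow $T_i\to T_{m+1}$, since it would shorten the cycle. This has two consequences. First, $\lk(c_m,S_i)=0$, so the linking matrix of the curves $c_i$ with the spheres $S_i$ is the identity. Second, $T_{m+1}$ lies in $M(c_m)$ but not in $M(c_i)$. Two towers in $N$ are nested or disjoint, so $M(c_1),\dots,M(c_k)$ are disjoint. In particular the $c_i$ belong to different basis pairs, and so they are disjoint curves.

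Perform surgery on all the $S_i$, and then on all the $c_i$. By lemma \ref{lem:homology} the result is a homology sphere. Each $S_i$ lies in the interior of $M(c_{i-1})$, so the sphere surgeries do not affect what remains of $N$ when the $M(c_i)$ are discarded. By $(*)$, applied to each $c_i$ in turn, the new homology sphere contains $N/c_1/\cdots/c_k$. This contradicts minimality.

\medskip
Since $N$ has no twins, step 1 shows that all of its towers are $2$-handles. So $N$ is the trace of $L$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:robust}]
By lemma \ref{lem:side} it is enough to show that a link $L$ bounding disjoint towers in $D^4$ is homotopically trivial. Its components may now be knotted and arbitrarily framed. Repeat the proof of lemma \ref{lem:main}, minimizing over systems with any framings on all links obtained from $L$ by tying local knots.

The only change is at the end of step 3, when $T$ is attached to the ball along a component $l$. Cut $S^1$ into two arcs $J,J'$. The two lifts of the ball, joined by the $1$-handle $J\times R$, form a new $4$-ball. The set $J'\times R$ is a $2$-handle attached to it along $l$ with a local knot tied in. Keeping the towers of $N_0$ and discarding those of $N_1$, we again get a system with fewer blocks.

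So a ball with $2$-handles attached along a link that is link homotopic to $L$ embeds in a homology sphere. The framings are zero because the ambient intersection form vanishes, and proposition \ref{prop:milnor} applies.
\end{proof}

\end{document}
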